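\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}

\title[Diffusive limit of radiative heat transfer: A short proof]{Diffusive limit of steady radiative heat transfer with boundary layers: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ghattassi, Huo and Masmoudi on steady radiative heat transfer in a slab with ill-prepared Dirichlet data: the solution equals the interior solution plus the Milne layer, up to $O(\eps)$ in $L^\infty$. The quantity $T+\frac{4\pi}{3}T^4$ is harmonic in the limit. We use a nonlocal version of it, which satisfies an exact Poisson equation for every $\eps$. A single sup norm inequality then gives the uniqueness, regularity and decay of the layer, as well as the convergence. No higher order expansion and no energy estimate is needed. The spectral assumption and the positive lower bound on the temperature are removed.

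\medskip
Nous donnons une preuve courte d'un th\'eor\`eme de Ghattassi, Huo et Masmoudi sur la limite de diffusion du transfert radiatif stationnaire avec couches limites. Elle repose sur une \'equation de Poisson exacte et sur une seule in\'egalit\'e en norme uniforme. L'hypoth\`ese spectrale et la minoration de la temp\'erature deviennent inutiles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem statement}
Let $\Omega=(0,1)\times\mathbb{T}^2$ and $0<\eps\le1$. The temperature $T^\eps(x)$ and the radiation intensity $\psi^\eps(x,\beta)$, $\beta\in\mathbb{S}^2$, of a conducting and radiating slab satisfy
\begin{align}
&\eps^2\Delta T^\eps+\langle\psi^\eps-(T^\eps)^4\rangle=0,\qquad
\eps\beta\cdot\nabla\psi^\eps+\psi^\eps-(T^\eps)^4=0,\label{eq:sys}\\
&T^\eps=T_b\ \text{ on }\partial\Omega,\qquad \psi^\eps=\psi_b\ \text{ on }\Gamma_-.\label{eq:bc}
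\end{align}
Here $\langle f\rangle=\int_{\mathbb{S}^2}f\,d\beta$, and $\Gamma_-$ is the set of $(x,\beta)\in\partial\Omega\times\mathbb{S}^2$ with $\beta$ pointing into $\Omega$. We write $x=(x_1,x')$ and $\mu=\beta_1$. Our standing assumption on the data is the following.
\begin{enumerate}[label=({\bf\Alph*}),start=8]
\item\label{H} There is $\gamma>0$ such that $0\le T_b\le\gamma$ and $0\le\psi_b\le\gamma^4$. Both functions are Lipschitz in $x'$, uniformly in $\beta$.
\end{enumerate}

Unless $\psi_b=T_b^4$, a layer forms at the wall $\{x_1=0\}$. In the variable $\eta=x_1/\eps>0$, with $x'$ as a parameter, it is governed by the \emph{nonlinear Milne problem}
\begin{equation}\label{eq:milne}
\begin{aligned}
&\partial_\eta^2\tilde T_0+\langle\tilde\psi_0-\tilde T_0^4\rangle=0,\qquad
\mu\partial_\eta\tilde\psi_0+\tilde\psi_0-\tilde T_0^4=0,\\
&\tilde T_0(0,x')=T_b(0,x'),\qquad \tilde\psi_0(0,x',\beta)=\psi_b(0,x',\beta)\ \text{ for }\mu>0.
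\end{aligned}
\end{equation}
Let $T_\infty(x')$ be the limit of $\tilde T_0$ as $\eta\to\infty$. Fix $\delta>0$ and a cut-off $\chi:[0,1]\to[0,1]$ equal to $1$ for $x_1\le\delta$; the choice $\chi\equiv1$ is allowed. The boundary layer corrections are
\[
\bar T_0=\chi(x_1)(\tilde T_0-T_\infty),\qquad \bar\psi_0=\chi(x_1)(\tilde\psi_0-T_\infty^4).
\]
The reflection $(x_1,\mu)\mapsto(1-x_1,-\mu)$ preserves \eqref{eq:sys} and exchanges the walls. A star marks the corresponding objects at the wall $\{x_1=1\}$, as in $T_\infty^*$, $\bar T_0^*$, $\bar\psi_0^*$. The interior solution $T_0\ge0$ is defined by
\begin{equation}\label{eq:T0}
\Delta\Big(T_0+\frac{4\pi}{3}T_0^4\Big)=0\ \text{ in }\Omega,\qquad T_0(0,\cdot)=T_\infty,\qquad T_0(1,\cdot)=T_\infty^*.
\end{equation}

\subsection{Main results}
We prove the following theorem.

\begin{theorem}\label{thm:main}
Assume \ref{H}.
\begin{enumerate}[label=\textup{(\roman*)}]
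\item For each $x'$, problem \eqref{eq:milne} has exactly one bounded solution with $\tilde T_0\ge0$. It converges exponentially to $(T_\infty,T_\infty^4)$, and $T_\infty$ is Lipschitz.
\item For each $\eps\in(0,1]$, problem \eqref{eq:sys}--\eqref{eq:bc} has exactly one bounded solution with $T^\eps\ge0$. Moreover, there is $\kappa>0$, independent of $\eps$, such that no other bounded solution $(T,\psi)$, of any sign, satisfies $\|T-T^\eps\|_{L^\infty(\Omega)}\le\kappa$.
\item If $T_0$ is Lipschitz on $\overline\Omega$, then, with $C$ independent of $\eps$,
\begin{equation}\label{eq:main}
\|T^\eps-T_0-\bar T_0-\bar T_0^*\|_{L^\infty(\Omega)}
+\|\psi^\eps-T_0^4-\bar\psi_0-\bar\psi_0^*\|_{L^\infty(\Omega\times\mathbb{S}^2)}\le C\eps .
\end{equation}
\end{enumerate}
\end{theorem}

This contains Theorem 1 of Ghattassi, Huo and Masmoudi \cite{GHM}. There $T_b\in C^2$ and $\psi_b\in C^1$, and $T_0$ is taken to be smooth on the closed slab, so it is Lipschitz. The data on $\{x_1=1\}$ are well-prepared, so (i) gives $T_\infty^*=T_b(1,\cdot)$ and $\bar T_0^*=\bar\psi_0^*=0$. For small $\eps$, part (ii) shows that $(T^\eps,\psi^\eps)$ is the only bounded solution obeying the $O(\eps)$ estimate. The remaining hypotheses of \cite{GHM} are the smoothness of the Milne solution, a bound $\tilde T_0\ge a>0$, and a spectral assumption on $\tilde T_0$. We use none of them. The hypothesis in (iii) holds automatically for data of class $C^{1,\alpha}$ in $x'$; see Remark \ref{rem:reg}.

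The proof rests on two facts. First, there is an explicit averaging operator $Q_\eps$, acting at scale $\eps$, such that the Laplacian of
\[
T^\eps+\frac{4\pi}{3}Q_\eps\big(\one_\Omega(T^\eps)^4\big)
\]
is given in terms of $\psi_b$ alone. Second, for every coefficient with $0\le c\le M$, however rough,
\begin{equation}\label{eq:intro}
\|Q_\eps(cg)\|_{L^\infty}\le\frac{M}{1+M}\,\|g+Q_\eps(cg)\|_{L^\infty}.
\end{equation}
We apply this with $g$ the difference of two temperatures and $c$ the difference quotient of $\frac{4\pi}3T^4$. Then $g+Q_\eps(cg)$ is harmonic up to a small error, so it is controlled by its boundary values. On the boundary $g$ is known, and the other term is absorbed because $M/(1+M)<1$. No power of $\eps$ is lost, so the leading order approximation is enough. Neither $c$ nor the layer $\bar T_0$ is ever differentiated.

\subsection{Related work}
The well-prepared case was treated in \cite{GHM1}. The proof in \cite{GHM} builds interior and layer expansions up to fifth order, using the linearized Milne theory of \cite{GHM2}. It then combines an $L^2$--$L^\infty$ estimate, which loses three powers of $\eps$, with a contraction argument. It also yields a higher order expansion, which we do not pursue. The same scheme is applied to the disk in \cite{GHM3}, again under the spectral assumption. In \cite{GHM2}, uniqueness for \eqref{eq:milne} is proved near solutions satisfying that assumption and for nearly well-prepared data. For fixed $\eps$, existence and uniqueness for conductive--radiative problems go back to Kelley \cite{Kelley}, and comparison theorems are given by Amosov \cite{Amosov}. The monotone iteration in our appendix is standard; compare \cite{GHM2}.

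Without conduction the problem is linear in $T^4$, and its diffusive limit is classical \cite{BLP,BSS}; see \cite{WG} for curved boundaries. Closest in spirit to our argument is the work of Dematt\`e and Vel\'azquez \cite{DV} on that case. They eliminate the intensity and construct supersolutions for the resulting nonlocal equation. Barriers for linear transport are also used in \cite{OW}.

Several of our ingredients are old. The transport kernel is written as a mixture of resolvents of the Laplacian in the $A_N$ method of neutron transport \cite{CR}. The one-dimensional identity \eqref{eq:K} is the $K$-integral of radiative transfer \cite{Ch}, with the conduction term added. Behind \eqref{eq:intro} lies the principle that a mixture of resolvents is again a potential operator, due to Hirsch \cite{Hirsch}. Its scalar form says that the reciprocal of a Stieltjes function is a complete Bernstein function \cite[Chapter 7]{SSV}. We prove what we need of it by partial fractions. What we add is the use of this principle to obtain stability uniformly in $\eps$. The proof of Theorem \ref{thm:main} assumes only the maximum principle and the basic theory of the Dirichlet problem \cite{GT}.

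\subsection{Plan of the paper}
Section \ref{sec:2} derives the equations for the nonlocal quantity in the slab and in the layer. Section \ref{sec:3} proves \eqref{eq:intro} and applies it to the layer, and then estimates the residuals. Theorem \ref{thm:main} is proved in Section \ref{sec:4}. Existence is shown in the appendix.

\textbf{Notations.} Functions on $\Omega$ are regarded as periodic in $x'\in\R^2$, and functions of $\eta$ as functions of the first coordinate of $\R^3$. The symbol $\one_Dh$ denotes $h$ extended by zero outside $D$, and $\|h\|_D=\|h\|_{L^\infty(D)}$. In a bounded solution, the elliptic equation holds in distributions and the transport equation holds along characteristics. The temperature is continuous up to the boundary, since its Laplacian is bounded and $T_b$ is Lipschitz. Constants $C$ and bounds $O(\cdot)$ are uniform in $\eps$, $x$, $\eta$ and $\beta$. We set $t_\pm=\max(\pm t,0)$ and
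\[
B(t)=\frac{4\pi}{3}t_+^4,\qquad \rho(x_1)=e^{-x_1/(2\eps)}+e^{-(1-x_1)/(2\eps)} .
\]
The function $B$ is nondecreasing, convex and of class $C^2$.

\section{Asymptotic Analysis}\label{sec:2}

\subsection{Elimination of the intensity}
For $t>0$ let $Y_t(z)=te^{-\sqrt t|z|}/(4\pi|z|)$ on $\R^3$. This is the kernel of $t(t-\Delta)^{-1}$, a probability density with Fourier transform $t/(t+|\xi|^2)$. For $h\in L^\infty(\R^3)$ define
\[
q=3\int_0^1\mu^2\,Y_{\mu^{-2}}\,d\mu,\qquad
Q_\eps h(x)=\int_{\R^3}q(z)h(x-\eps z)\,dz,\qquad
\A_\eps h(x,\beta)=\int_0^\infty e^{-s}h(x-\eps s\beta)\,ds .
\]
Then $q$ is a probability density and $Q_\eps h$ is continuous. Since $\int Y_te^{\lambda|z|}dz=(1-\lambda/\sqrt t)^{-2}$ for $\lambda<\sqrt t$,
\begin{equation}\label{eq:moment}
\int_{\R^3}q(z)e^{\lambda|z|}\,dz\le(1-\lambda)^{-2},\qquad 0\le\lambda<1 .
\end{equation}

\begin{lemma}\label{lem:id}
For $h\in L^\infty(\R^3)$ we have $\langle\A_\eps h\rangle-4\pi h=\frac{4\pi}{3}\eps^2\Delta Q_\eps h$ in distributions.
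\end{lemma}

\begin{proof}
By scaling, take $\eps=1$. The map $h\mapsto\langle\A_1h\rangle$ is convolution with an integrable kernel, so it suffices to compare Fourier transforms:
\[
\int_{\mathbb{S}^2}\frac{d\beta}{1+i\beta\cdot\xi}-4\pi
=4\pi\int_0^1\Big(\frac{1}{1+\mu^2|\xi|^2}-1\Big)d\mu=-\frac{4\pi}{3}|\xi|^2\,\hat q(\xi).\qedhere
\]
\end{proof}

Let $\tau=\tau(x,\beta)\ge0$ be the time at which the backward ray $x-\eps\tau\beta$ leaves $\Omega$. For any bounded solution $(T,\psi)$ of \eqref{eq:sys}--\eqref{eq:bc}, integration along rays gives
\begin{equation}\label{eq:psi}
\psi=J^\eps+\A_\eps(\one_\Omega T^4),\qquad J^\eps(x,\beta):=e^{-\tau}\psi_b(x-\eps\tau\beta,\beta),
\end{equation}
with $J^\eps=0$ when $\mu=0$. Inserting this into the equation for $T$ and using Lemma \ref{lem:id}, we get
\begin{equation}\label{eq:exact}
-\eps^2\Delta\Big(T+\frac{4\pi}{3}Q_\eps(\one_\Omega T^4)\Big)=\langle J^\eps\rangle\quad\text{in }\Omega .
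\end{equation}
We therefore introduce, for functions on $\overline\Omega$ and on $[0,\infty)$ respectively,
\[
\N_\eps u=u+Q_\eps\big(\one_\Omega B(u)\big),\qquad \N u=u+Q_1\big(\one_{\R_+}B(u)\big),\qquad \R_+=(0,\infty).
\]

\subsection{Boundary layer and interior equations}
Fix $x'$ and let $(\tilde T_0,\tilde\psi_0)$ be a bounded solution of \eqref{eq:milne} with $\tilde T_0\ge0$. As above,
\begin{equation}\label{eq:psitilde}
\tilde\psi_0=J+\A_1(\one_{\R_+}\tilde T_0^4),\qquad J(\eta,x',\beta):=\one_{\{\mu>0\}}e^{-\eta/\mu}\psi_b(0,x',\beta),
\end{equation}
and $-\partial_\eta^2\N\tilde T_0=\langle J\rangle$. The function $V=\langle\mu^2J\rangle$ satisfies $\partial_\eta^2V=\langle J\rangle$ and $0\le V\le Ce^{-\eta}$. Hence $\N\tilde T_0+V$ is affine, bounded and non-negative, so it is a non-negative constant. Thus
\begin{equation}\label{eq:K}
\N\tilde T_0+V=T_\infty+B(T_\infty)\quad\text{for }\eta\ge0,
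\end{equation}
for a unique number $T_\infty(x')\ge0$. We take \eqref{eq:K} as the definition of $T_\infty$. Lemma \ref{lem:milne} will show that it is the limit of $\tilde T_0$ and is Lipschitz.

Problem \eqref{eq:T0} then says that
\[
U:=T_0+B(T_0)
\]
is the harmonic function with boundary values $T_\infty+B(T_\infty)$ and $T_\infty^*+B(T_\infty^*)$. It determines a unique continuous $T_0\ge0$.

\subsection{The composite approximate solution}
Functions of $(\eta,x')$ are viewed on $\Omega$ through $\eta=x_1/\eps$, and starred ones through the reflection. We put
\[
T^a=T_0+\bar T_0+\bar T_0^*,\qquad \psi^a=T_0^4+\bar\psi_0+\bar\psi_0^* .
\]
We also record that
\begin{equation}\label{eq:J}
|J^\eps-J-J^*|\le C\eps\rho .
\end{equation}
Indeed, for $\mu>0$ we have $J^*=0$ and $\tau=\eta/\mu\ge\eta$. By \ref{H}, $|J^\eps-J|\le C\eps\tau e^{-\tau}\le C\eps e^{-\eta/2}$. The case $\mu<0$ is symmetric.

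\section{Properties of the approximate solution}\label{sec:3}

\subsection{An inequality}

\begin{lemma}\label{lem:key}
Let $D\subset\R^3$ be open, let $g,c\in L^\infty(D)$ with $0\le c\le M$, and let $v=Q_\eps(\one_Dcg)$. Then
\begin{equation}\label{eq:key}
\|v\|_{\R^3}\le\frac{M}{1+M}\|g+v\|_D,\qquad\text{and hence}\qquad \|g\|_D\le2\|g+v\|_D .
\end{equation}
\end{lemma}

\begin{proof}
Take $\eps=1$ by scaling, and extend $c$ and $g$ by zero. The map $t\mapsto Y_t\in L^1(\R^3)$ is continuous, so $q$ is an $L^1$ limit of finite convex combinations of the $Y_t$. The estimate passes to such limits. We may therefore replace $q$ by
\[
\sum_{j=1}^na_jY_{t_j},\qquad 0<t_1<\dots<t_n,\quad a_j>0,\quad\sum_j a_j=1 .
\]

\emph{Step 1: Inverting the kernel.} Its Fourier transform is $F(|\xi|^2)$, where $F(s)=\sum_ja_jt_j/(t_j+s)$. On each interval $(-t_{j+1},-t_j)$ we have $F'<0$, and $F$ goes from $+\infty$ to $-\infty$. So $F$ has a simple zero $-r_j$ there. These are all its zeros, because its numerator has degree $n-1$. The rational function $1/(sF(s))$ therefore has only simple poles. The residue at $0$ is $1$, and the residue at $-r_j$ is $b_j=-1/(r_jF'(-r_j))>0$. The limit at infinity is $b=1/\sum_ja_jt_j>0$. Expanding in partial fractions and multiplying by $s$, we find
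\[
\frac1{F(s)}=1+bs+\sum_{j=1}^{n-1}b_j\Big(1-\frac{r_j}{r_j+s}\Big).
\]
Multiplied by $F$, this is an identity between the Fourier transforms of finite measures. Convolving these measures with $cg$ gives
\begin{equation}\label{eq:inverse}
cg=v-b\Delta v+\sum_jb_j\,(v-Y_{r_j}*v)\quad\text{in }\R^3 .
\end{equation}

\emph{Step 2: The estimate.} Put $f=g+v$, $\sigma=\sum_jb_j$ and $K=1+M+\sigma$. Since $cg=cf-cv$, equation \eqref{eq:inverse} reads
\[
(K-b\Delta)v=cf+(M-c)v+\sum_jb_j\,Y_{r_j}*v .
\]
As $v$ is bounded, $Kv$ is the convolution of the right side with the probability density $Y_{K/b}$. Both $c$ and $M-c$ are non-negative, and $c=0$ outside $D$. Therefore
\[
(1+M+\sigma)\|v\|_{\R^3}\le M\max\big(\|f\|_D,\|v\|_{\R^3}\big)+\sigma\|v\|_{\R^3}.
\]
Cancel the terms in $\sigma$. If the maximum equals $\|v\|_{\R^3}$, then $v=0$. Otherwise we obtain \eqref{eq:key}.
\end{proof}

The following consequence is our only stability estimate.

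\begin{lemma}\label{lem:stab}
Let $D=\Omega$. Let $u_1,u_2$ be bounded and continuous on $\overline D$, with $u_1,u_2\le L$, and set $M=B'(L)$. Suppose that
\[
\N_\eps u_1-\N_\eps u_2=w+f\quad\text{on }\overline D,
\]
where $w\in C(\overline D)$ is harmonic in $D$. Then
\[
\|u_1-u_2\|_D\le(1+2M)\big(\|u_1-u_2\|_{\partial D}+2\|f\|_D\big).
\]
The same holds for $D=\R_+$, with $\N$ in place of $\N_\eps$ and with $w$ constant.
\end{lemma}

\begin{proof}
Let $g=u_1-u_2$ and write $B(u_1)-B(u_2)=cg$ with $0\le c\le M$. With $v$ as in Lemma \ref{lem:key}, the function $G=g+v$ equals $w+f$. All these functions are continuous on $\overline D$. The maximum principle for $w$ and \eqref{eq:key} give
\[
\|G\|_D\le\|G\|_{\partial D}+2\|f\|_D\le\|g\|_{\partial D}+\frac{M}{1+M}\|G\|_D+2\|f\|_D .
\]
So $\|G\|_D\le(1+M)(\|g\|_{\partial D}+2\|f\|_D)$. Finally $\|g\|_D\le\|G\|_D+\|v\|_D\le\frac{1+2M}{1+M}\|G\|_D$.
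\end{proof}

\subsection{Boundary layer approximation}

\begin{lemma}\label{lem:milne}
Problem \eqref{eq:milne} has exactly one bounded solution with $\tilde T_0\ge0$. There is $\lambda>0$ such that
\begin{align}
|\tilde T_0-T_\infty|+|\tilde\psi_0-T_\infty^4|&\le Ce^{-\lambda\eta},\label{eq:decay}\\
|\tilde T_0(\eta,x')-\tilde T_0(\eta,y')|+|T_\infty(x')-T_\infty(y')|&\le C|x'-y'| .\label{eq:lip}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: Uniqueness and dependence on $x'$.} Lemma \ref{lem:exist} provides a solution with $0\le\tilde T_0\le\gamma$. By \eqref{eq:K}, Lemma \ref{lem:stab} applies with $f=0$ to any two bounded non-negative temperatures with the same data. This proves uniqueness. It also applies to $\tilde T_0(\cdot,x')$ and $\tilde T_0(\cdot,y')$, with $f=V(\cdot,y')-V(\cdot,x')=O(|x'-y'|)$. This bounds the first term in \eqref{eq:lip}. The bound for the second term follows from \eqref{eq:decay} by letting $\eta\to\infty$.

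\emph{Step 2: Decay.} Fix $x'$ and let $g=\tilde T_0-T_\infty$. By \eqref{eq:K}, $T_\infty\le C$. Hence $B(\tilde T_0)-B(T_\infty)=cg$ with $0\le c\le M$, where $M$ does not depend on $x'$. Extend $c$ by zero to $\eta\le0$. Then \eqref{eq:K} becomes
\[
g+Q_1(cg)=f:=B(T_\infty)\,Q_1\one_{\{\eta\le0\}}-V\quad\text{on }\R_+ ,
\]
and $|f|\le Ce^{-\eta/2}$ by \eqref{eq:moment}. Let $\omega(\eta)=e^{\lambda\min(\eta,n)}$, with $0<\lambda\le\frac12$ and $n\ge1$. Since $|\omega(\eta)/\omega(\eta-z_1)-1|\le e^{\lambda|z|}-1$, \eqref{eq:moment} gives
\[
|\omega Q_1(cg)-Q_1(c\,\omega g)|\le M\big((1-\lambda)^{-2}-1\big)\|\omega g\|_{\R_+}\le\tfrac14\|\omega g\|_{\R_+},
\]
provided $\lambda$ is small in terms of $M$. Lemma \ref{lem:key}, applied to the bounded function $\omega g$, yields
\[
\|\omega g\|_{\R_+}\le2\|\omega f\|_{\R_+}+\tfrac12\|\omega g\|_{\R_+}.
\]
Letting $n\to\infty$, we get $|g|\le Ce^{-\lambda\eta}$. Finally, by \eqref{eq:psitilde},
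\[
\tilde\psi_0-T_\infty^4=\one_{\{\mu>0\}}e^{-\eta/\mu}(\psi_b-T_\infty^4)+\A_1\big(\one_{\R_+}(\tilde T_0^4-T_\infty^4)\big).
\]
The right side is bounded by $Ce^{-\eta}+C\int_0^\infty e^{-s}e^{-\lambda(\eta-s)}ds\le Ce^{-\lambda\eta}$.
\end{proof}

\subsection{Residual estimates}
By \eqref{eq:decay}, replacing $\chi$ by $1$ changes $T^a$ and $\psi^a$ by $O(e^{-\lambda\delta/\eps})$. This is $O(\eps)$ for fixed $\delta$, and even for $\delta\ge\lambda^{-1}\eps|\log\eps|$. From now on we take $\chi\equiv1$. Then $T^a$ is continuous on $\overline\Omega$ and bounded uniformly in $\eps$.

\begin{lemma}\label{lem:res}
If $T_0$ is Lipschitz, then $T^a=T_b+O(\eps)$ on $\partial\Omega$, and in $\Omega$
\begin{align}
\N_\eps T^a+V+V^*&=U+O(\eps),\label{eq:res1}\\
J^\eps+\tfrac{3}{4\pi}\A_\eps\big(\one_\Omega B(T^a)\big)&=\psi^a+O(\eps).\label{eq:res2}
\end{align}
\end{lemma}

\begin{proof}
By symmetry we may assume $x_1\le\frac12$. On $\{x_1\le\frac34\}$ the functions $\bar T_0^*$, $\bar\psi_0^*$, $V^*$ and $J^*$ are $O(\eps)$. In particular $T^a=T_b+\bar T_0^*=T_b+O(\eps)$ on $\{x_1=0\}$.

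For $z\in\R^3$ put $y=x-\eps z$ and
\[
E(z)=\big(\one_\Omega B(T^a)\big)(y)-\big(\one_{\R_+}B(\tilde T_0)\big)(y_1/\eps,x')-B(T_0(x))+B(T_\infty(x')).
\]
Equations \eqref{eq:K} and \eqref{eq:psitilde} give, at the point $x$,
\begin{align*}
\N_\eps T^a+V-U&=\bar T_0^*+\int_{\R^3}q(z)E(z)\,dz,\\
J+\tfrac{3}{4\pi}\A_\eps\big(\one_\Omega B(T^a)\big)-\psi^a&=-\bar\psi_0^*+\tfrac{3}{4\pi}\int_0^\infty e^{-s}E(s\beta)\,ds .
\end{align*}
In view of \eqref{eq:moment} and \eqref{eq:J}, it remains to show that
\begin{equation}\label{eq:E}
|E(z)|\le C\eps(1+|z|).
\end{equation}
We use $|T_0(x)-T_\infty(x')|\le Cx_1\le C(y_1+\eps|z|)$ and distinguish three cases.

If $y_1\le0$, the first two terms of $E$ vanish, and $|E|\le Cx_1\le C\eps|z|$.

If $y_1\ge\frac34$, then $\eps|z|\ge\frac14$, and \eqref{eq:E} holds because $E$ is bounded.

If $0<y_1<\frac34$, let $d=\tilde T_0(y_1/\eps,x')-T_\infty(x')$. By \eqref{eq:lip} and the Lipschitz continuity of $T_0$, we have $T^a(y)=T_0(x)+d+O(\eps(1+|z|))$. So, up to an error of that size, $E$ equals
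\[
B(T_0(x)+d)-B(T_0(x))-B(T_\infty(x')+d)+B(T_\infty(x')).
\]
Since $B\in C^2$, this second difference is bounded by
\[
C|d|\,|T_0(x)-T_\infty(x')|\le Ce^{-\lambda y_1/\eps}(y_1+\eps|z|)\le C\eps(1+|z|).\qedhere
\]
\end{proof}

\section{Diffusive Limit}\label{sec:4}

Let $(T^\eps,\psi^\eps)$ be the solution of \eqref{eq:sys}--\eqref{eq:bc} with $0\le T^\eps\le\gamma$ given by Lemma \ref{lem:exist}.

\subsection{The Poisson equation}
We first show that $T^\eps$ satisfies a relation of the same form as \eqref{eq:res1}.

\begin{lemma}\label{lem:W}
There is $W\in C(\overline\Omega)$, harmonic in $\Omega$, such that $\N_\eps T^\eps+V+V^*=W+O(\eps)$.
\end{lemma}

\begin{proof}
Let $V^\eps$ be the convolution of $V+V^*$, in $x'$ only, with a standard mollifier at scale $\eps$. By \ref{H}, the functions $V+V^*$ and $\eps^2\partial_{x_1}^2(V+V^*)=\langle J+J^*\rangle$ are Lipschitz in $x'$ with constant $C\rho(x_1)$. Hence
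\[
|V^\eps-V-V^*|+|\eps^2\Delta_{x'}V^\eps|+|\eps^2\partial_{x_1}^2V^\eps-\langle J+J^*\rangle|\le C\eps\rho .
\]
By \eqref{eq:exact} and \eqref{eq:J}, the function $H=\N_\eps T^\eps+V^\eps\in C(\overline\Omega)$ satisfies $|\eps^2\Delta H|\le C_1\eps\rho$. Let $W$ be harmonic with the same boundary values as $H$. Since $4\eps^2\Delta\rho=\rho$, both functions $\pm(H-W)+4C_1\eps\rho$ are subharmonic. They are at most $8C_1\eps$ on $\partial\Omega$, so $|H-W|\le8C_1\eps$ in $\Omega$.
\end{proof}

\subsection{Nonlinear system}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Lemma \ref{lem:milne}.

\emph{Step 1: Convergence.} Subtracting \eqref{eq:res1} from the relation in Lemma \ref{lem:W}, we obtain
\[
\N_\eps T^\eps-\N_\eps T^a=(W-U)+O(\eps).
\]
The function $W-U$ is harmonic, and $T^\eps-T^a=O(\eps)$ on $\partial\Omega$. Lemma \ref{lem:stab} gives $\|T^\eps-T^a\|_\Omega\le C\eps$. Then \eqref{eq:psi} and \eqref{eq:res2} give
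\[
\psi^\eps-\psi^a=\tfrac{3}{4\pi}\A_\eps\big(\one_\Omega(B(T^\eps)-B(T^a))\big)+O(\eps)=O(\eps).
\]
This proves (iii).

\emph{Step 2: Uniqueness.} Let $(T,\psi)$ be any bounded solution. Both $T$ and $T^\eps$ satisfy \eqref{eq:exact}, and $T^4=T_+^4+T_-^4$. Hence
\[
\N_\eps T-\N_\eps T^\eps=w-\tfrac{4\pi}{3}Q_\eps(\one_\Omega T_-^4)
\]
with $w\in C(\overline\Omega)$ harmonic. By Lemma \ref{lem:stab},
\[
m:=\|T-T^\eps\|_\Omega\le C_2\|T_-\|_\Omega^4,
\]
where $C_2$ depends only on $\gamma$ and on an upper bound for $T$. If $T\ge0$, then $m=0$. If instead $m\le\kappa\le1$, then $T\le\gamma+1$, so $C_2$ depends only on $\gamma$. Moreover $T_-\le m$, because $T^\eps\ge0$. Thus $m\le C_2\kappa^3m$, and $m=0$ once $C_2\kappa^3<1$. In both cases $\psi=\psi^\eps$ by \eqref{eq:psi}. This proves (ii).
\end{proof}

\begin{rem}\label{rem:reg}
\normalfont
Suppose that $T_b$ and $\psi_b$ are of class $C^{1,\alpha}$ in $x'$, uniformly in $\beta$, for some $0<\alpha<1$. Then $T_0$ is Lipschitz. To see this, let $u_\pm=\tilde T_0(\cdot,x'\pm h)$ and $u=\frac12(u_++u_-)$, with $|h|\le1$. By \eqref{eq:lip}, $B(u)=\frac12(B(u_+)+B(u_-))+O(|h|^2)$. So \eqref{eq:K} shows that $\N u-\N\tilde T_0(\cdot,x')$ is constant up to $O(|h|^{1+\alpha})$. Lemma \ref{lem:stab} gives $u-\tilde T_0(\cdot,x')=O(|h|^{1+\alpha})$. Letting $\eta\to\infty$, the second differences of $T_\infty$ are $O(|h|^{1+\alpha})$, which means that $T_\infty\in C^{1,\alpha}$. The same holds for $T_\infty^*$. A harmonic function with $C^{1,\alpha}$ boundary values belongs to $C^{1,\alpha}(\overline\Omega)$ \cite[Section 8.11]{GT}. Hence $U$ is Lipschitz, and so is $T_0$.
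\end{rem}

\appendix
\section{Existence for the slab and the half-line}

\begin{lemma}\label{lem:exist}
Under \ref{H}, problems \eqref{eq:sys}--\eqref{eq:bc} and \eqref{eq:milne} have bounded solutions whose temperature takes values in $[0,\gamma]$.
\end{lemma}

\begin{proof}
Let $D=\Omega$. For \eqref{eq:milne}, take instead $D=\R_+$ and $\eps=1$, and replace $J^\eps$ by $J$. Put $\Lambda=16\pi\gamma^3$ and
\[
\Phi(u)=\Lambda u-4\pi u^4+\big\langle J^\eps+\A_\eps(\one_Du^4)\big\rangle .
\]
The map $\Phi$ preserves order on $\{0\le u\le\gamma\}$, and $\Phi(0)\ge0$. Also $\Phi(\gamma)\le\Lambda\gamma$, because $J^\eps\le\gamma^4e^{-\tau}$ and $\A_\eps\one_D=1-e^{-\tau}$. Starting from $u_0=0$, let $u_{n+1}$ be the bounded solution of
\[
(\Lambda-\eps^2\Delta)u_{n+1}=\Phi(u_n)\ \text{ in }D,\qquad u_{n+1}=T_b\ \text{ on }\partial D .
\]
By induction and the maximum principle, $0\le u_n\le u_{n+1}\le\gamma$. For $n\ge1$ the functions $u_n-u_1$ vanish on $\partial D$. They and their Laplacians are bounded uniformly in $n$, so they are uniformly Lipschitz. The limit $T=\lim u_n$ is therefore continuous on $\overline D$ and equals $T_b$ on $\partial D$. By dominated convergence, $(\Lambda-\eps^2\Delta)T=\Phi(T)$. Together with $\psi=J^\eps+\A_\eps(\one_DT^4)$, it is the required solution.
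\end{proof}

\begin{thebibliography}{99}

\bibitem{Amosov} A.~A. Amosov, \emph{Stationary problem of complex heat transfer in a system of semitransparent bodies with boundary conditions of diffuse reflection and refraction of radiation}, Comput. Math. Math. Phys., 57 (2017).

\bibitem{BSS} C.~Bardos, R.~Santos, and R.~Sentis, \emph{Diffusion approximation and computation of the critical size}, Trans. Amer. Math. Soc., 284 (1984), pp.~617--649.

\bibitem{BLP} A.~Bensoussan, J.-L. Lions, and G.~C. Papanicolaou, \emph{Boundary layers and homogenization of transport processes}, Publ. Res. Inst. Math. Sci., 15 (1979), pp.~53--157.

\bibitem{Ch} S.~Chandrasekhar, \emph{Radiative Transfer}, Dover, 1960.

\bibitem{CR} G.~Coppa and P.~Ravetto, \emph{An approximate method to study the one-velocity neutron integral transport equation}, Ann. Nucl. Energy, 9 (1982).

\bibitem{DV} E.~Dematt\`e and J.~J.~L. Vel\'azquez, \emph{On the diffusion approximation of the stationary radiative transfer equation with absorption and emission}, arXiv:2309.11437.

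\bibitem{GHM1} M.~Ghattassi, X.~Huo, and N.~Masmoudi, \emph{On the diffusive limits of radiative heat transfer system I: Well-prepared initial and boundary conditions}, SIAM J. Math. Anal., 54 (2022); arXiv:2007.13209.

\bibitem{GHM} M.~Ghattassi, X.~Huo, and N.~Masmoudi, \emph{Diffusive limits of the steady state radiative heat transfer system: Boundary layers}, J. Math. Pures Appl. (2023); arXiv:2210.16681.

\bibitem{GHM2} M.~Ghattassi, X.~Huo, and N.~Masmoudi, \emph{Stability of the nonlinear Milne problem for radiative heat transfer system}, Arch. Ration. Mech. Anal. (2023); arXiv:2207.10769.

\bibitem{GHM3} M.~Ghattassi, X.~Huo, and N.~Masmoudi, \emph{Diffusive limits of the steady state radiative heat transfer system: Curvature effects}, Nonlinearity, 38 (2025); arXiv:2305.17661.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

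\bibitem{Hirsch} F.~Hirsch, \emph{Int\'egrales de r\'esolvantes et calcul symbolique}, Ann. Inst. Fourier, 22 (1972), no.~4, pp.~239--264.

\bibitem{Kelley} C.~T. Kelley, \emph{Existence and uniqueness of solutions of nonlinear systems of conductive-radiative heat transfer equations}, Transport Theory Statist. Phys., 25 (1996), pp.~249--260.

\bibitem{OW} Z.~Ouyang and L.~Wu, \emph{Kinetic wedge layers and diffusive limit of neutron transport in polygonal domains}, arXiv:2609.00698.

\bibitem{SSV} R.~L. Schilling, R.~Song, and Z.~Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.

\bibitem{WG} L.~Wu and Y.~Guo, \emph{Geometric correction for diffusive expansion of steady neutron transport equation}, Comm. Math. Phys., 336 (2015), pp.~1473--1553.

\end{thebibliography}

\end{document}
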